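\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hE}{\widehat{E}}
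\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Zeros and poles of unramified Eisenstein series]{Zeros and poles of unramified Eisenstein series induced from residual data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split semi-simple group over a number field $F$, we consider the spherical Eisenstein series induced from an arbitrary parabolic subgroup and from the residual form attached to an arbitrary distinguished nilpotent orbit of the dual Levi subgroup. We find its divisor on the whole parameter space, and the exact set on which its completion vanishes. For degenerate series on maximal parabolic subgroups, Hegde's formula for the orders of the poles holds for all groups over $F$ if and only if $\zeta_F$ is non-zero at $\frac12$, $\frac13$, $\frac14$ and $\frac25$. We give the correct orders for every $F$.
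\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E_s$ be the Eisenstein series for $SL_2(\ZZ)$, parametrized so that its pole in the right half-plane is at $s=1$, and let $\xi$ be the completed zeta function. The product $(s^2-1)\xi(1+s)E_s$ has constant term
\[
(s^2-1)\left(\xi(1+s)\,y^{\frac{1+s}{2}}+\xi(s)\,y^{\frac{1-s}{2}}\right).
\]
This is entire in $s$, and for no $s$ is it the zero function of $y$. Hence one scalar factor accounts for every zero and every pole of $s\mapsto E_s$. We study the corresponding completion in higher rank, for non-cuspidal inducing data. It is always entire, but it can vanish, and we determine exactly where it does.

\subsection{Eisenstein series made from residual data}\label{ss:data}

Let $G$ be a split semi-simple group over a number field $F$. From now on $\xi$ is the completed zeta function of $F$, with the discriminant factor included, so that $\xi(z)=\xi(1-z)$. A \emph{critical zero} is a zero of $\xi$. All critical zeros lie in the strip $0<\re z<1$.

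Let $P=N\rtimes M$ be any standard parabolic subgroup. We only need Lie algebras on the dual side, so we write $\fg,\fm,\fn$ for the Lie algebras of ${}^LG,{}^LM,{}^LN$. The Cartan subalgebra of $\fg$ is $\ft=\fa_B^*\otimes\CC$, and the center of $\fm$ is $\fc=\fa_P^*\otimes\CC$.

Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple in $\fm$ with $e$ \emph{distinguished} in $\fm$ and with $h\in\ft$ dominant for $\fm$. Regularizing the Borel Eisenstein series of $M$ at $h/2$ gives a spherical automorphic form $\varphi_e$ on $M(\mathbb A)$; see (\ref{eq:phi}). Let
\[
E^P(\mu,\varphi_e),\qquad \mu\in\fc,
\]
be the Eisenstein series induced from it. When $e$ is principal in $\fm$, the form $\varphi_e$ is a non-zero constant, and we get the unramified degenerate Eisenstein series. We regard Eisenstein series as vector-valued functions of $\mu$. Thus a \emph{zero} is a parameter at which the value is identically zero on $G(\mathbb A)$.

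Let $V_\ell$ be the irreducible representation of $\mathfrak{sl}_2\CC$ of dimension $\ell+1$. Decompose $\fn$ under $\fc$ and the triple:
\begin{equation}\label{eq:strings}
\fn\simeq\bigoplus_i \beta_i\boxtimes V_{\ell_i},\qquad \beta_i\in\fc^*.
\end{equation}
The \emph{completed} Eisenstein series is $\hE(\mu)=D(\mu)E^P(\mu,\varphi_e)$, where
\[
D(\mu)=\prod_i\left(\beta_i(\mu)^2-\left(1+\tfrac{\ell_i}{2}\right)^2\right)\xi\left(\beta_i(\mu)+1+\tfrac{\ell_i}{2}\right).
\]

\subsection{Main theorems}

Given $\lambda\in\ft$, let $\fg_z$ be the $z$-eigenspace of $\ad\lambda$. For $x\in\fg_1$ put
\[
\rk_x(z)=\rank\left(\ad x:\fg_{z-1}\to\fg_z\right).
\]
If $\lambda=h/2+\mu$ with $\mu\in\fc$, then $e\in\fg_1$.

\begin{thm}\label{thm:A}
For all $F$, $G$, $P$ and $e$ as above, $\hE$ is holomorphic on the whole of $\fc$. Let $\mu\in\fc$ and $\lambda=h/2+\mu$. Then $\hE(\mu)=0$ if and only if
\[
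\rk_x(\rho)>\rk_e(\rho)\quad\text{for some }x\in\fg_1\text{ and some critical zero }\rho.
\]
\end{thm}

Now let $P$ be maximal, with fundamental weight $\varpi$, and write $s$ in place of $\mu=s\varpi$. Let $r_j$ be the $j$-eigenspace of $\ad\varpi$ on $\fn$, and put
\[
r_j\simeq\bigoplus_{\ell\ge0}V_\ell^{m_\ell(j)},\qquad p(s)=\prod_{j\ge 1}\prod_{\ell\ge0}\left(js-1-\ell/2\right)^{m_\ell(j)}.
\]
Call $s_0>0$ \emph{exceptional} if Table \ref{tab:exc} lists a pair $(s_0;\rho)$ for $(\fg,P,e)$ \emph{and} $\zeta_F(\rho)=0$. If $\fg$ is not simple, the table refers to the simple factor not contained in $\fm$. Nodes are numbered as in Bourbaki \cite{Bou}, and orbits carry their Bala--Carter labels. In the first five rows $e$ is principal in $\fm$.

\begin{table}[ht]
\caption{The pairs $(s_0;\rho)$.}\label{tab:exc}
\small
$\begin{array}{c|c|l|l}
\fg&P&e&(s_0;\rho)\\\hline
E_6&P_4&2A_2+A_1&(1;\frac12)\\
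E_7&P_4&A_3+A_2+A_1&(\frac12;\frac12),\ (\frac23;\frac13),\ (\frac32;\frac12)\\
E_8&P_3&A_6+A_1&(1;\frac12),\ (\frac76;\frac13)\\
E_8&P_4&A_4+A_2+A_1&(\frac3{10};\frac25),\ (\frac34;\frac14),\ (\frac56;\frac13),\ (1;\frac12),\ (\frac76;\frac13),\ (2;\frac12)\\
E_8&P_5&A_4+A_3&(\frac56;\frac13),\ (1;\frac12),\ (\frac76;\frac13),\ (2;\frac12)\\
E_8&P_6&D_5(a_1)+A_2&(\frac76;\frac13),\ (2;\frac12)\\
E_8&P_7&E_6(a_3)+A_1&(2;\frac12)
\end{array}$
\end{table}

\begin{thm}\label{thm:B}
Let $P$ be maximal. The zeros of the entire function $\hE(s)$ are the points $\pm s_0$ with $s_0$ exceptional, and they are simple. Thus for every $s\in\CC$,
\[
\ord_sE^P(\,\cdot\,,\varphi_e)=-\ord_sD+\begin{cases}1&\text{if $s$ or $-s$ is exceptional,}\\0&\text{otherwise.}\end{cases}
\]
In particular, at a point $s$ with $\re s>0$ the order of the pole of $E^P(\,\cdot\,,\varphi_e)$ is $\ord_sp-1$ if $s$ is exceptional, and $\ord_sp$ otherwise.
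\end{thm}

There are no exceptional points over $\mathbb Q$, since Riemann's zeta function is negative on $(0,1)$. There are none over any field for classical groups, $G_2$ or $F_4$. On the other hand, Armitage \cite{Arm} found number fields with $\zeta_F(\frac12)=0$, so exceptional points do occur.

For general $P$, consider the Levi subalgebras $\fm'\supset\fm$, standard or not, whose center has codimension one in $\fc$. For each of them $\fm\oplus(\fn\cap\fm')$ is a maximal parabolic subalgebra of $\fm'$, and the weights of $\fc$ on $\fn\cap\fm'$ have the form $\beta_{\fm'},2\beta_{\fm'},\dots$.

\begin{cor}\label{cor:C}
For every $P$, the divisor of $\hE$ is the sum, with multiplicity one, of the hyperplanes $\beta_{\fm'}(\mu)=\pm s_0$, where $s_0$ is exceptional for $(\fm',\fm,e)$. The divisor of $E^P(\mu,\varphi_e)$ on $\fc$ is this sum minus the divisor of $D$.
\end{cor}

\subsection{Earlier work}

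\subsubsection{Degenerate Eisenstein series}
The polynomial $p$ is due to Hegde \cite{H1}, who treats maximal $P$, principal $e$ and $\re s\ge0$. His theorem states that $p(s)E^P(s)$ is holomorphic in this region and non-zero for $\re s>0$. The second assertion is deduced there from the simplicity of the zeros of the Borel Eisenstein series along root hyperplanes. This does not suffice, because a vector-valued function may also vanish in codimension two, and the Borel series does so (Example \ref{ex:SL3}). By Theorem \ref{thm:B} the assertion is true over $\mathbb Q$, and false for $E_6$, $E_7$ and $E_8$ over Armitage's fields. Example \ref{ex:E6} confirms the failure for $E_6$ by an independent elementary calculation.

For $GL_n$, see M\oe glin--Waldspurger \cite{MW89} and Hanzer--Mui\'c \cite{HM}. For exceptional groups, Halawi \cite{Hal} and Halawi--Segal \cite{HS} computed poles of degenerate series and found identities between their leading terms.

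\subsubsection{The spherical residual spectrum}
The spherical spectrum supported on the trivial character of the Borel subgroup is indexed by nilpotent orbits in $\fg$, by De Martino--Heiermann--Opdam \cite{DHO} and Kazhdan--Okounkov \cite{KO}. The definition of $\varphi_e$ that we use is Hegde's \cite{H3}, and he proves that $\varphi_e$ is square-integrable. In \cite{H2} he suggests that his formula for the poles belongs to a general pattern governed by Arthur parameters. Our theorems establish that pattern, with its exceptions, for the forms $\varphi_e$. We do not consider ramified vectors or other cuspidal supports.

\subsubsection{Sources of the method}
Reading sums over the Weyl group as localization formulas on the dual flag variety, and explaining their cancellations by Springer fibres, is the idea of Kazhdan and Okounkov \cite{KO}. The form of it in \S\ref{ss:loc} is close to \cite{H3}. Lemma \ref{lem:generic} is a vector bundle version of the cancellation of critical zeros in \cite{H1}, which Hegde traces to Casselman. For $GL_3$, the configurations $\{1,\rho,1-\rho\}$ appear in the work of Kapranov, Schiffmann and Vasserot \cite{KSV} on cubic relations among Eisenstein series. The main new ingredient here is the non-vanishing argument of \S\S\ref{ss:adapted}--\ref{ss:nonvan}.

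\subsection{Outline of the paper}

Section \ref{s:prelim} fixes notation. Section \ref{s:borel} expresses the constant term of the Borel Eisenstein series through integrals over flag varieties. Section \ref{s:main} begins with two examples and proves Theorem \ref{thm:A} uniformly, together with a criterion for a zero to be simple. Sections \ref{s:classical} and \ref{s:exceptional} contain the root system computations which give Theorem \ref{thm:B} and Corollary \ref{cor:C}.

\section{Unramified Eisenstein series and nilpotent orbits}\label{s:prelim}

\subsection{The inducing form}

Fix a Borel subgroup $B$ of $G$, a split maximal torus in it, and the standard maximal compact subgroup $\mathbf K\subset G(\mathbb A)$. The symbols $H_P$, $\rho_P$ and $W$ have their usual meaning \cite{MW}. Let $\Phi^+$ be the set of positive roots of $(\fg,\ft)$, that is, the positive coroots of $G$. It is the disjoint union of the sets $\Phi_\fm^+$ and $\Phi_\fn$ of positive roots occurring in $\fm$ and in $\fn$.

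For a spherical automorphic form $\varphi$ on $M(\mathbb A)$, extended to $G(\mathbb A)$ so as to be left $N(\mathbb A)$-invariant and right $\mathbf K$-invariant, put
\[
E^P(\mu,\varphi)(g)=\sum_{\gamma\in P(F)\backslash G(F)}\varphi(\gamma g)\,e^{\langle\rho_P+\mu,H_P(\gamma g)\rangle}.
\]
This converges for $\re\mu$ sufficiently dominant and continues meromorphically to $\fc$ \cite{BL}. We write $E^B(\lambda)$ when $P=B$ and $\varphi=1$. We write $E_M^B(\nu)$, $\nu\in\ft\cap[\fm,\fm]$, for the same series on $M$. Then
\begin{equation}\label{eq:phi}
\varphi_e=\Bigg(\prod_{\alpha\in\Phi_\fm^+}\frac{\alpha(\nu)-1}{\alpha(\nu)}\cdot E^B_M(\nu)\Bigg)\Bigg|_{\nu=h/2}.
\end{equation}
The function in parentheses is holomorphic at $h/2$ by \S\ref{ss:complete}. We allow $P=B$ and $P=G$. We do not assume that $\varphi_e\neq0$; this follows from Theorem \ref{thm:A}.

\subsection{Pairs}\label{ss:pairs}

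For the facts on nilpotent orbits used below, see \cite{CM}. Distinguished elements are even, so $\ad(h/2)$ has integer eigenvalues on $\fm$.

A \emph{pair} $(\lambda,x)$ consists of a semi-simple $\lambda\in\fg$ and an element $x\in\fg_1$. The centralizer $L$ of $\lambda$ in ${}^LG$ is connected, has Lie algebra $\fg_0$, and acts on $\fg_1$.

\begin{lem}\label{lem:standard}
Every pair is conjugate to a pair $(h/2+\mu,e)$, for some $P$ and $e$ as in \S\ref{ss:data} and some $\mu\in\fc$ with $\re\beta_i(\mu)\ge0$ for all $i$.
\end{lem}

\begin{proof}
The graded Jacobson--Morozov theorem gives a triple $\{x,h,f\}$ with $h\in\fg_0$ and $f\in\fg_{-1}$. The element $\mu=\lambda-h/2$ is semi-simple and centralizes the triple. Let $\fc\ni\mu$ be a Cartan subalgebra of the centralizer of the triple. The centralizer $\fm$ of $\fc$ is a Levi subalgebra with center $\fc$, and $x$ is distinguished in it. Choose a parabolic subalgebra with Levi factor $\fm$ whose closed chamber contains $\re\mu$. Conjugate it to a standard one, and then use ${}^LM$ to make $h$ a dominant element of $\ft$ for $\fm$.
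\end{proof}

For $\lambda=h/2+\mu$ we have $\fg=[e,\fg]\oplus\ker\ad f$. The eigenvalues of $\ad\lambda$ on $\ker\ad f$ are
\begin{equation}\label{eq:coker}
\pm\beta_i(\mu)-\ell_i/2,\quad\text{together with some integers}\le0\text{ coming from }\fm.
\end{equation}
Put $X=\fg_1\cap\ker\ad f$. Then $\fg_1=[\fg_0,e]\oplus X$, so the orbit $L\cdot e$ has codimension $\dim X$ in $\fg_1$. If $X=0$, this orbit is dense, and $e$ maximizes $\rk_x(z)$ for every $z$.

\subsection{A polynomial attached to a pair}

Put
\[
\Lambda(z)=z(z-1)\xi(z),\qquad\Lambda_t(z)=\Lambda(z)+t,
\]
where $t$ is an auxiliary variable. These functions are entire and invariant under $z\mapsto1-z$. The zeros of $\Lambda$ are the critical zeros.

Let $(\lambda,x)$ be a pair. The Killing form gives a non-degenerate alternating form $(a,b)\mapsto\langle x,[a,b]\rangle$ on $\fg/\ker\ad x$, which pairs degree $z-1$ with degree $-z$. Hence
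\begin{equation}\label{eq:sym}
\rk_x(z)=\rk_x(1-z),\qquad\rk_x(\tfrac12)\text{ is even}.
\end{equation}
Let $n_x(z)=\rk_x(z)$ for $z\ne\frac12$ and $n_x(\frac12)=\frac12\rk_x(\frac12)$. Define
\[
Q_t(\lambda,x)=\prod_{\{z,1-z\}}\Lambda_t(z)^{n_x(z)},
\]
with one factor for each orbit of $z\mapsto1-z$. This is the monic polynomial in $t$ whose square is the determinant of $\Lambda_t(\ad\lambda)$ on $[x,\fg]$.

Take $(\lambda,x)=(h/2+\mu,e)$, and let $\overline\fn$ be opposite to $\fn$. The map $z\mapsto 1-z$ exchanges the eigenvalues on $[e,\fn]$ with those on $[e,\overline\fn]$. Therefore
\begin{equation}\label{eq:Q}
Q_t(h/2+\mu,e)=q_t\prod_i\prod_{k=1}^{\ell_i}\Lambda_t\left(\beta_i(\mu)-\tfrac{\ell_i}2+k\right).
\end{equation}
Here $q_t$, the contribution of $\fm$, is a product of values of $\Lambda_t$ at positive integers. It is independent of $\mu$, and $q_0\neq0$.

\section{Minimal parabolic Eisenstein series}\label{s:borel}

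\subsection{The completed Borel series}\label{ss:complete}

We use the following consequence of Langlands's theory (\cite{Lan}; \cite{MW}, I.3.4, I.4.10 and II.1.7).

\begin{fact}\label{fact}
Consider a meromorphic family of automorphic forms obtained from $E^B$ by multiplying by scalar meromorphic functions and restricting to affine subspaces. It is holomorphic wherever its constant term along $B$ is holomorphic. At such a point its value is zero if and only if the constant term of that value is zero.
\end{fact}

With $H=H_B(g)$, the constant term of $E^B(\lambda)$ is
\[
\sum_{w\in W}e^{\langle\rho_B+w\lambda,H\rangle}\prod_{\alpha>0,\ w\alpha<0}\frac{\xi(\alpha(\lambda))}{\xi(1+\alpha(\lambda))}.
\]
For a function $\kappa$ of one variable put
\begin{equation}\label{eq:C}
C_\kappa(\lambda;H)=\sum_{w\in W}e^{\langle w\lambda,H\rangle}\prod_{\alpha\in\Phi^+}\frac{\kappa(\alpha(w\lambda))}{\alpha(w\lambda)}.
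\end{equation}
This is an alternating sum divided by $\prod_{\alpha>0}\alpha(\lambda)$. So it is $W$-invariant, and it is entire if $\kappa$ is. Let
\[
\kappa_t(z)=(z-1)\Lambda_t(1+z),\qquad E^\#(\lambda)=\prod_{\alpha\in\Phi^+}\frac{\kappa_0(\alpha(\lambda))}{\alpha(\lambda)}\cdot E^B(\lambda).
\]
We have $\kappa_0(z)/z=(z^2-1)\xi(1+z)$ and $\xi(z)=\xi(1-z)$. Hence the constant term of $E^\#(\lambda)$ is $e^{\langle\rho_B,H\rangle}C_{\kappa_0}(\lambda;H)$, and $E^\#$ is entire by Fact \ref{fact}. The same holds on $M$. Since $\alpha(h/2)\geq0$ for $\alpha\in\Phi^+_\fm$, the definition (\ref{eq:phi}) makes sense, and $E^\#_M(h/2)$ is $\varphi_e$ times the non-zero number $\prod_{\alpha\in\Phi_\fm^+}\Lambda(1+\alpha(h/2))$.

\subsection{Restriction to $h/2+\fc$}

\begin{prop}\label{prop:restrict}
There is a constant $c_e\ne0$ such that, as meromorphic functions on $\fc$,
\[
E^\#(h/2+\mu)=c_e\,Q_0(h/2+\mu,e)\,\hE(\mu).
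\]
\end{prop}

\begin{proof}
In the domain of convergence of $E^B$, induction in stages gives
\[
E^\#(\nu+\mu)=\prod_{\alpha\in\Phi_\fn}\frac{\kappa_0(\alpha(\nu+\mu))}{\alpha(\nu+\mu)}\cdot E^P\big(\mu,E^\#_M(\nu)\big).
\]
The entire family $E_M^\#(\nu)$ has moderate growth locally uniformly in $\nu$. So the series on the right converges and is holomorphic for $\nu$ in any given ball, once $\re\mu$ is sufficiently dominant. The identity therefore persists at $\nu=h/2$.

On a summand $\beta\boxtimes V_\ell$ of (\ref{eq:strings}), the eigenvalues of $h/2+\mu$ are $b-\frac\ell2,\dots,b+\frac\ell2$, where $b=\beta(\mu)$. Their contribution to the product is
\[
\frac{b-\frac\ell2-1}{b+\frac\ell2}\,\Lambda\left(b+\tfrac\ell2+1\right)\cdot\prod_{k=1}^{\ell}\Lambda\left(b-\tfrac\ell2+k\right).
\]
The part before the dot is the corresponding factor of $D$. The rest is the corresponding factor of (\ref{eq:Q}).
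\end{proof}

\subsection{The constant term and the flag variety}\label{ss:loc}

Fix $\lambda\in\ft$, with stabilizer $W_\lambda$ in $W$. Let $\cB^\lambda$ be the variety of Borel subalgebras of $\fg$ containing $\lambda$. Each connected component $\cC$ of $\cB^\lambda$ is a copy of the flag variety of $L$. The points fixed by ${}^LT$ are
\[
\fb_w=w^{-1}(\text{the negative Borel subalgebra}),\qquad w\in W.
\]
The weights of $\fg/\fb_w$ are the forms $\alpha\circ w$ with $\alpha\in\Phi^+$. Two points $\fb_w$ and $\fb_{w'}$ lie in the same component exactly when $w\lambda=w'\lambda$. We call this common value $\eta_\cC$.

As $\fb$ varies in $\cC$, with nilradical $\fu$, the eigenspaces $\fb_z$, $\fu_z$ and $\cQ_z=(\fg/\fb)_z$ of $\ad\lambda$ form vector bundles on $\cC$. The tangent bundle is $\cQ_0$, and the Killing form identifies $\cQ_{-z}^*$ with $\fu_z$. For a bundle $\mathcal V$ with Chern roots $v_i$ and a function $g$ holomorphic at $z$, we write $g(z+\mathcal V)$ for the cohomology class $\prod_ig(z+v_i)$. It is multiplicative in exact sequences.

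Let $\kappa$ be holomorphic near the eigenvalues of $\ad\lambda$. For small $u\in\ft$, let $C_{\kappa,\cC}(\lambda+u;H)$ be the part of the sum (\ref{eq:C}) at $\lambda+u$ indexed by the $w$ with $\fb_w\in\cC$. Fix one such $w$ and put $\fb=\fb_w$. Then
\begin{equation}\label{eq:part}
C_{\kappa,\cC}(\lambda+u;H)=e^{\langle\eta_\cC,H\rangle}\sum_{v\in W_\lambda}e^{\langle wvu,H\rangle}\prod_{\alpha\in\fg/\fb}\frac{\kappa(\alpha(\lambda)+\alpha(vu))}{\alpha(\lambda)+\alpha(vu)},
\end{equation}
where the product runs over the weights of $\fg/\fb$. The denominators that vanish at $u=0$ form a positive system of roots of $L$. So (\ref{eq:part}) is holomorphic at $u=0$, and each of its Taylor coefficients in $u$ is $e^{\langle\eta_\cC,H\rangle}$ times a polynomial in $H$.

These denominators are also the tangent weights of $\cC$ at its fixed points. By the localization formula in equivariant cohomology \cite{AF}, (\ref{eq:part}) is an equivariant integral over $\cC$. Setting $u=0$ gives
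\begin{equation}\label{eq:loc}
C_{\kappa,\cC}(\lambda;H)=\int_\cC\Theta_H\prod_z\kappa(z+\cQ_z).
\end{equation}
The class $\Theta_H\in H^*(\cC,\CC)$ collects the exponential and the remaining denominators. It does not depend on $\kappa$.

Finally, put
\[
d_\cC(z)=\rank\cQ_{z-1}+\rank\cQ_{-z},\qquad\widetilde Y_\cC=\{(\fb,x)\in\cC\times\fg_1:x\in\fb\}.
\]
Let $Y_\cC$ be the image of the vector bundle $\widetilde Y_\cC$ in $\fg_1$. It is closed, irreducible and $L$-stable. If $x\in\fb_1$, then $\ad x$ maps $\fb_{z-1}$ into $\fu_z$. Hence
\begin{equation}\label{eq:ineq}
\rk_x(z)\le d_\cC(z)\qquad\text{for }x\in Y_\cC.
\end{equation}

\section{Zeros and poles of the completed series}\label{s:main}

\subsection{The $SL_3$ and $E_6$ examples}

The first example shows how a critical zero can annihilate a residue.

\begin{example}\label{ex:SL3}
Let $G=SL_3$ and $P=B$, and let $\alpha_1,\alpha_2$ be the simple roots. Choose $\lambda$ with $\alpha_1(\lambda)=\rho$ and $\alpha_2(\lambda)=1-\rho$, where $\rho$ is a critical zero. This point lies in the positive tube, on the polar hyperplane $\alpha_1+\alpha_2=1$. A Weyl element that makes $\alpha_1+\alpha_2$ negative also makes $\alpha_1$ or $\alpha_2$ negative. So every term in the residue of the constant term contains $\xi(\rho)$ or $\xi(1-\rho)$. Hence $\prod_{\alpha>0}\frac{\alpha-1}{\alpha}\cdot E^B$ vanishes at $\lambda$. In the language of Theorem \ref{thm:A} we have $e=0$, while a highest root vector $x$ has $\rk_x(\rho)>0$.
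\end{example}

In the second example the same mechanism removes a pole of a degenerate series.

\begin{example}\label{ex:E6}
Let $G=E_6$ and $P=P_4$, and let $e$ be principal. Then
\[
r_1\simeq V_2\otimes V_2\otimes V_1,\qquad r_2\simeq V_0\oplus V_2\oplus V_4,\qquad r_3\simeq V_1,
\]
so $p$ has a simple zero at $s=1$. The coefficients in the constant term of the degenerate series are
\[
c_w(s)=\prod_{\alpha\in\Phi_\fn,\ w\alpha<0}\frac{\xi(v_\alpha)}{\xi(1+v_\alpha)},\qquad v_\alpha=\alpha(s\varpi-h/2),\qquad w\Phi^+_\fm\subset\Phi^+.
\]
The roots of $r_1$ form the poset of triples $(a,b,c)\in\{0,1,2\}^2\times\{0,1\}$, with $v_\alpha=s+\frac52-(a+b+c)$. Those made negative by $w$ form a lower ideal. Let $n_k$ count the members of this ideal with $a+b+c=k$. Any one, two or three of the triples $(2,2,0)$, $(2,1,1)$, $(1,2,1)$ lie above at least two, four or five triples with sum $3$. So $n_3>n_4$ unless $n_3=n_4=0$.

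Near $s=1$, the function $c_w(s)$ is $\xi(s-\frac12)^{n_3-n_4}$ times a function with at most a double pole. The pole comes from the two roots of $r_2$ with $v_\alpha=2s-1$. These are $(0,2,1)+(2,1,0)$ and $(2,0,1)+(1,2,0)$, so $n_3>0$ if $w$ makes either of them negative. Now suppose $\zeta_F(\frac12)=0$. By the functional equation this zero has order at least two. Thus every $c_w$ is holomorphic at $s=1$, and so is the Eisenstein series.
\end{example}

\subsection{Generic parameters}

Call $\mu\in\fc$ \emph{generic} if $\beta(\mu)-\beta'(\mu)\notin\frac12\ZZ$ for any two distinct weights $\beta,\beta'$ of $\fc$ on $\fg$, the zero weight included. Generic points are dense. If $\mu$ is generic and $\lambda=h/2+\mu$, then for each $z$ the algebra $\fc$ acts by a single weight on $\bigoplus_{k\in\frac12\ZZ}\fg_{z+k}$. In particular $\fg_{1/2}=0$ and $X=0$.

\begin{lem}\label{lem:generic}
Let $\mu$ be generic, let $\lambda=h/2+\mu$, and let $\cC$ be a component of $\cB^\lambda$. Put $\cC_e=\{\fb\in\cC:e\in\fb\}$.

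\emph{(a)} The variety $\cC_e$ is smooth or empty. If $\kappa(z)=(z-1)g(z)$, with $g$ holomorphic near the eigenvalues of $\ad\lambda$, then
\[
C_{\kappa,\cC}(\lambda;H)=\int_{\cC_e}\Theta'_H\prod_zg(z+\cQ_z)
\]
for a class $\Theta'_H$ independent of $g$.

\emph{(b)} Suppose $\cC_e\ne\emptyset$ and $z\ne\frac12$. After replacing $z$ by $1-z$ if necessary, there is a vector bundle $\cR$ on $\cC_e$ of rank $d_\cC(z)-\rk_e(z)$ such that
\[
\Lambda_t(z+\cQ_{z-1})\,\Lambda_t(1-z+\cQ_{-z})=\Lambda_t(z)^{\rk_e(z)}\,\Lambda_t(z+\cR)\quad\text{in }H^*(\cC_e,\CC)[t].
\]
\end{lem}

\begin{proof}
(a) We argue as in \cite{DLP}. The map $\widetilde Y_\cC\to\fg_1$ is $L$-equivariant with smooth source, and the orbit of $e$ is open. By generic smoothness, $e$ is a regular value. Equivalently, the section of $\cQ_1$ defined by $e$ is transverse to the zero section. Its zero locus $\cC_e$ is thus Poincar\'e dual to the top Chern class of $\cQ_1$. In (\ref{eq:loc}), the factor $z-1$ of $\kappa$ contributes this Chern class at $z=1$. We absorb its contributions at the other $z$ into $\Theta'_H$.

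(b) For some $k\in\frac12\ZZ$, the element $h/2$ acts on $\fg_{z-1}$ by $k-1$ and on $\fg_{-z}$ by $-k$. One of these numbers is negative. So after exchanging $z$ and $1-z$ we may assume that $\ad e$ is injective on $\fg_{z-1}$, and then $\rk_e(z)=\dim\fg_{z-1}$. Over $\cC_e$, the map $\ad e$ embeds $\fb_{z-1}$ as a subbundle of $\fu_z$. Let $\cR$ be the quotient. In the Grothendieck group of $\cC_e$,
\[
[\cQ_{z-1}]+[\fu_z]=[\cQ_{z-1}]+[\fb_{z-1}]+[\cR]=[\fg_{z-1}]+[\cR],
\]
and $\fg_{z-1}$ is a trivial bundle. The symmetry of $\Lambda_t$ gives $\Lambda_t(1-z+\cQ_{-z})=\Lambda_t(z+\fu_z)$. Both the formula and the rank of $\cR$ follow.
\end{proof}

\subsection{Division by $Q_t$}

\begin{prop}\label{prop:divide}
For every pair $(\lambda,x)$ with $\lambda\in\ft$ and every $H$, there is a polynomial $A_t(\lambda,x;H)\in\CC[t]$ such that
\[
C_{\kappa_t}(\lambda;H)=Q_t(\lambda,x)\,A_t(\lambda,x;H).
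\]
The coefficients of $A_t(h/2+\mu,e;H)$ are entire functions of $\mu\in\fc$ and $H$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:standard} and the $W$-invariance of $C_{\kappa_t}$, we may take $(\lambda,x)=(h/2+\mu,e)$. Both $C_{\kappa_t}$ and $Q_t$ are polynomials in $t$ with coefficients entire in $(\mu,H)$, and $Q_t$ is monic of degree independent of $\mu$. Euclidean division gives a quotient and a remainder with entire coefficients. It suffices to show that the remainder vanishes for generic $\mu$.

For such $\mu$, apply Lemma \ref{lem:generic}(a) with $g(z)=\Lambda_t(1+z)$. Group the bundles into the disjoint couples $\{\cQ_{z-1},\cQ_{-z}\}$, one for each orbit $\{z,1-z\}$. The orbit $\{\frac12\}$ does not contribute, because $\fg_{-1/2}=0$. By Lemma \ref{lem:generic}(b), the integrand is $Q_t(\lambda,e)$ times a class that is polynomial in $t$. Now sum over $\cC$.
\end{proof}

\subsection{Adapted components}\label{ss:adapted}

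Let $(\lambda,x)$ be a pair. We call a component $\cC$ of $\cB^\lambda$ \emph{adapted to $x$} if
\[
d_\cC(\rho)=\rk_x(\rho)\quad\text{for every critical zero }\rho.
\]
The next two lemmas show that adapted components exist, and that on them division by $Q_0$ removes the critical zeros completely.

\begin{lem}\label{lem:exist}
Every $x\in\fg_1$ lies in $Y_\cC$ for some $\cC$ adapted to $x$.
\end{lem}

\begin{proof}
The statement is invariant under conjugation, so let $(\lambda,x)=(h/2+\mu,e)$ be as in Lemma \ref{lem:standard}. Let $\fb$ be the sum of $\overline\fn$ and the positive Borel subalgebra of $\fm$. It contains $\lambda$ and $e$. Let $\cC$ be its component.

Let $0<\re z<1$. The eigenvalues of $\ad\lambda$ on $\fm$ are integers, so $\fm$ contributes nothing to $d_\cC(z)$ or $\rk_e(z)$. Thus
\[
d_\cC(z)=\dim\fn_{z-1}+\dim\fn_{-z}.
\]
The numbers $z-1$ and $-z$ have negative real part, while $\re\beta_i(\mu)\ge0$. So $h$ has only negative eigenvalues on $\fn_{z-1}$ and $\fn_{-z}$, and $\ad e$ is injective on both. Up to sign, $\ad e:\overline\fn_{z-1}\to\overline\fn_z$ is the transpose of $\ad e:\fn_{-z}\to\fn_{1-z}$, so it has rank $\dim\fn_{-z}$. Therefore $\rk_e(z)=d_\cC(z)$.
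\end{proof}

Until the end of \S\ref{ss:nonvan}, fix an arbitrary $\mu\in\fc$ and put $\lambda=h/2+\mu$. Choose small disjoint discs centered at the eigenvalues $y$ of $\ad\lambda$. Define $\kappa^\flat(z)=z-1$ on the discs for which $1+y$ is a critical zero, and $\kappa^\flat=\kappa_0$ on the others. Among the eigenvalues, $\kappa^\flat$ vanishes only at $1$, and that zero is simple. For $u\in\fc$, let $Q^\flat(u)$ be the product of those factors of $Q_0(\lambda+u,e)$ in (\ref{eq:Q}) that vanish at $u=0$.

\begin{lem}\label{lem:flat}
If $\cC$ is adapted to $e$, then for all small $u\in\fc$,
\[
C_{\kappa_0,\cC}(\lambda+u;H)=Q^\flat(u)\,C_{\kappa^\flat,\cC}(\lambda+u;H).
\]
\end{lem}

\begin{proof}
By continuity we may assume that $\mu+u$ is generic. We mark objects attached to $\lambda'=\lambda+u$ with a prime. Since $u$ is small, $W_{\lambda'}\subset W_\lambda$. So both sides split into sums over the components $\cC'$ of $\cB^{\lambda'}$ whose fixed points lie in $\cC$. By Lemma \ref{lem:generic}(a), we need only consider those with $\cC'_e\neq\emptyset$.

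Let $\rho$ be a critical zero. Each eigenspace of $\ad\lambda$ is the sum of the eigenspaces of $\ad\lambda'$ with nearby eigenvalues, and $e$ has degree one for both gradings. Summing over $z$ near $\rho$, we get
\[
\sum_zd_{\cC'}(z)=d_\cC(\rho)=\rk_e(\rho)=\sum_z\rk'_e(z).
\]
By (\ref{eq:ineq}), $d_{\cC'}(z)\ge\rk'_e(z)$ for each $z$. So equality holds for every $z$ near a critical zero, and for these $z$ the bundle $\cR$ of Lemma \ref{lem:generic}(b) is zero.

The integrand over $\cC'_e$ for $\kappa_0$ is the integrand for $\kappa^\flat$ multiplied by
\[
\prod_{\{z,1-z\}}\Lambda(z+\cQ'_{z-1})\,\Lambda(1-z+\cQ'_{-z}),
\]
where $z$ is near a critical zero. By Lemma \ref{lem:generic}(b), this class is the scalar $\prod\Lambda(z)^{\rk'_e(z)}=Q^\flat(u)$.
\end{proof}

\subsection{Non-vanishing}\label{ss:nonvan}

Consider the locally closed set
\[
Z=\{x\in\fg_1:\rk_x(\rho)=\rk_e(\rho)\text{ for every critical zero }\rho\}.
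\]

\begin{prop}\label{prop:nonvan}
\emph{(a)} If $Z$ is dense in $\fg_1$, then $\hE(\mu)\neq0$.

\emph{(b)} Suppose that $Z$ has codimension one in $\fg_1$ at $e$, and that some $u_0\in\fc$ has only positive eigenvalues on $X$. Then $\hE$ vanishes to order at most one at $\mu$.
\end{prop}

\begin{proof}
Suppose that $\hE(\mu+u)$ vanishes to order at least $k$ at $u=0$. Let $\cC$ be any component adapted to $e$.

\textbf{Step 1:} We isolate $\cC$. Let $q$ be the order of $Q^\flat$ at $0$. By Proposition \ref{prop:restrict}, the function $C_{\kappa_0}(\lambda+u;H)$ of $u\in\fc$ vanishes to order at least $k+q$, for every $H$. The functions $e^{\langle\eta,H\rangle}$ with distinct $\eta$ are linearly independent over the polynomials in $H$. So the part $C_{\kappa_0,\cC}$ also vanishes to order at least $k+q$. By Lemma \ref{lem:flat}, $C_{\kappa^\flat,\cC}(\lambda+u;H)$ vanishes to order at least $k$ on $\fc$.

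\textbf{Step 2:} We pass to polynomials. With $\fb=\fb_w$ as in (\ref{eq:part}), define an operator on germs $\psi$ at $0\in\ft$ by
\[
I(\psi)(u)=\sum_{v\in W_\lambda}\psi(vu)\,\frac{\prod_{\alpha\in(\fg/\fb)_1}\alpha(vu)}{\prod_{\alpha\in(\fg/\fb)_0}\alpha(vu)}.
\]
It takes homogeneous polynomials to homogeneous polynomials, and shifts degrees by a fixed amount. By (\ref{eq:part}) and the choice of $\kappa^\flat$,
\[
C_{\kappa^\flat,\cC}(\lambda+u;H)=e^{\langle\eta_\cC,H\rangle}\,I\big(e^{\langle w(\cdot),H\rangle}\,U\big)(u),
\]
where the germ $U$ is independent of $H$ and $U(0)\ne0$. Differentiating with respect to $H$ at $H=0$ shows that $I(\psi U)|_\fc$ vanishes to order at least $k$ for every polynomial $\psi$. Replace $\psi$ by a Taylor polynomial of $\psi/U$ of high degree. It follows that $I(\psi)|_\fc$ vanishes to order at least $k$ for every polynomial $\psi$.

\textbf{Step 3:} We choose $\psi$. Identify $H^*_{{}^LT}(\fg_1,\CC)$ with $\CC[\ft]$. The subvariety $\widetilde Y_\cC\subset\cC\times\fg_1$ is the zero locus of a transverse equivariant section of $\cQ_1$. By the localization formula, $I(\psi)$ is the equivariant push-forward, along the proper map $\widetilde Y_\cC\to\fg_1$, of the characteristic class on $\cC$ defined by $\psi$.

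Let $n=\dim\widetilde Y_\cC-\dim Y_\cC$. Take for $\psi$ the $n$-th power of the weight of an ample homogeneous line bundle on $\cC$. The push-forward is then a class of top dimension on $Y_\cC$, so it is a multiple of the fundamental class $[Y_\cC]$. The multiple is the degree of the general fibre, which is positive. We conclude that
\begin{equation}\label{eq:class}
\text{the polynomial }[Y_\cC]\in\CC[\ft]\text{, restricted to $\fc$, vanishes to order}\ge k\text{ at }0.
\end{equation}

\textbf{Step 4:} We choose $\cC$. A component adapted to a point of $Z$ is adapted to $e$. By Lemma \ref{lem:exist}, $Z$ is covered by the finitely many closed sets $Y_\cC$ with $\cC$ adapted to $e$. If one of these is all of $\fg_1$, then $[Y_\cC]=1$, and (\ref{eq:class}) gives $k=0$. This proves (a).

In the remaining case of (b), some such $Y_\cC$ is a hypersurface through $e$. Its defining polynomial $\Delta$ is semi-invariant under $L$, and $[Y_\cC]$ is, up to sign, the linear form $\chi$ with $\Delta(\exp(u)x)=e^{\chi(u)}\Delta(x)$. Since $\fg_1=[\fg_0,e]\oplus X$, the set $L\cdot(e+X)$ is dense in $\fg_1$. So $y\mapsto\Delta(e+y)$ is a non-zero polynomial on $X$, and it has no constant term. As $u_0$ commutes with $e$, the number $\chi(u_0)$ is a non-empty sum of eigenvalues of $u_0$ on $X$. Hence $\chi|_\fc\ne0$, and (\ref{eq:class}) gives $k\le1$.
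\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Propositions \ref{prop:restrict} and \ref{prop:divide}, the constant term of $c_e\hE(\mu)$ is
\[
e^{\langle\rho_B,H\rangle}A_0(h/2+\mu,e;H).
\]
This is entire, so $\hE$ is entire by Fact \ref{fact}.

Fix $\mu$ and put $\lambda=h/2+\mu$. The elements $x\in\fg_1$ that maximize $\rk_x(z)$ for all $z$ simultaneously form a dense open set. Choose one. Applying Proposition \ref{prop:divide} to both $(\lambda,e)$ and $(\lambda,x)$, and cancelling $Q_t(\lambda,e)$ in $\CC[t]$, we obtain
\begin{equation}\label{eq:SW}
A_t(\lambda,e;H)=A_t(\lambda,x;H)\prod_{\{z,1-z\}}\Lambda_t(z)^{n_x(z)-n_e(z)}.
\end{equation}
All exponents are non-negative. If $\rk_x(\rho)>\rk_e(\rho)$ for some critical zero $\rho$, the right side vanishes at $t=0$ for all $H$. Then $\hE(\mu)=0$ by Fact \ref{fact}. Otherwise $Z$ is dense, and $\hE(\mu)\ne0$ by Proposition \ref{prop:nonvan}(a). \qed

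\begin{rem}
Put $(\lambda,x)$ in the form $(h'/2+\mu',e')$ of Lemma \ref{lem:standard}, and let $\hE'$ be the completed series attached to $e'$. At $t=0$, formula (\ref{eq:SW}) expresses $c_e\hE(\mu)$ as an explicit product of zeta values times the \emph{non-zero} form $c_{e'}\hE'(\mu')$. This is an identity of Siegel--Weil type, of the kind studied in \cite{Hal,HS}.
\end{rem}

\subsection{The procedure for maximal parabolic subgroups}\label{ss:procedure}

Let $P$ be maximal and $\lambda=h/2+s\varpi$. Say that there is a \emph{jump at $z$} if $\rk_x(z)>\rk_e(z)$ for some $x\in\fg_1$. By Theorem \ref{thm:A}, we must find all jumps with $0<\re z<1$. Simple factors of $\fg$ contained in $\fm$ have only integer eigenvalues and do not meet $X$. We may therefore assume that $\fg$ is simple.

An automorphism of $\fg$ that acts by $-1$ on $\ft$ preserves the ${}^LM$-orbit of $e$, since $-h$ is conjugate to $h$. Composing it with an element of ${}^LM$ gives an automorphism which fixes $e$ and $h$ and negates $\varpi$. So the jumps, and the hypotheses of Proposition \ref{prop:nonvan}, are the same at $s$ and at $-s$. We assume $\re s\geq 0$.

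By (\ref{eq:coker}), $\dim X=\ord_sp$, and $\varpi$ has only positive eigenvalues on $X$. Thus a jump requires $p(s)=0$. In particular $s$ is a positive rational number.

Call $s$ \emph{integral} if all eigenvalues of $\ad\lambda$ are integers. In this case there is no jump in the strip. The roots of $r_1$ differ from the simple root outside $\fm$ by sums of roots of $\fm$. So $s$ is integral as soon as one eigenvalue on $r_1$ is an integer. In particular, \emph{the zeros of $p$ that come from $r_1$ are integral}.

For a non-integral zero $s$ of $p$ and $x\in\fg_1$, let $K(x)$ be the multiset of eigenvalues of $\ad\lambda$ on $\fg/[x,\fg]$ that lie in $(0,1)$. The multiplicity of $z$ in $K(x)$ is $\dim\fg_z-\rk_x(z)$. By (\ref{eq:coker}),
\begin{equation}\label{eq:K}
K(e)=\{js-\ell/2\text{ with multiplicity }m_\ell(j)\}\cap(0,1).
\end{equation}
A jump at $z\in(0,1)$ means that $z$ has smaller multiplicity in some $K(x)$ than in $K(e)$. By (\ref{eq:sym}), this requires
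\begin{equation}\label{eq:nec}
\{z,1-z\}\subset K(e)\quad\text{as multisets}.
\end{equation}
For $z=\frac12$, this says that $\frac12$ occurs at least twice.

\section{Computations for classical groups}\label{s:classical}

We show that every zero of $p$ is integral when $\fg$ is classical. Then $\hE$ has no zeros, which is Theorem \ref{thm:B} in this case.

If $\fn=r_1$, as in type $A$, there is nothing to prove. Otherwise $\fm=\mathfrak{gl}_a\oplus\fg(V')$, where $V'\neq0$ is an orthogonal or symplectic space, and $\fn=r_1\oplus r_2$ with $r_1=\CC^a\otimes V'$. The triple acts on $\CC^a$ as $V_{a-1}$. Modulo $\ZZ$, the eigenvalues of $\lambda$ on $r_1$ are $s+\frac{a-1}2+k$, where $k$ is an eigenvalue of $h/2$ on $V'$.

\subsection{Orthogonal dual groups}

A distinguished element has only odd Jordan blocks on $V'$, so $k\in\ZZ$. We have
\[
r_2=\wedge^2V_{a-1}\simeq V_{2a-4}\oplus V_{2a-8}\oplus\cdots.
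\]
The resulting zeros $s=\frac{a-1}2,\frac{a-3}2,\dots$ of $p$ are integral.

\subsection{Symplectic dual groups}

A distinguished element has only even Jordan blocks on $V'$, so $k\in\frac12+\ZZ$. We have
\[
r_2=\operatorname{sym}^2V_{a-1}\simeq V_{2a-2}\oplus V_{2a-6}\oplus\cdots.
\]
The resulting zeros $s=\frac a2,\frac a2-1,\dots$ of $p$ are again integral.

\section{Computations for exceptional groups}\label{s:exceptional}

\subsection{The non-integral zeros of $p$}

Table \ref{tab:strings} covers every maximal Levi subalgebra with $\fn\neq r_1$ and every distinguished orbit in it. The orbits and their weighted Dynkin diagrams are listed in \cite{CM}. For each $j$ we record the $\ell$ with $V_\ell\subset r_j$, writing multiplicities as exponents. These are found by evaluating the roots of $r_j$ on $h$. For principal $e$ they also appear in \cite{H1}.

Where only the common parity of the $\ell$ in $r_1$ is needed, we give just that. If this parity is even, the integral $s$ are those in $\ZZ$. If it is odd, they are those in $\frac12+\ZZ$.

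\begin{table}[htp]
\caption{The decomposition of $\fn$ and the non-integral zeros of $p$.}\label{tab:strings}
\footnotesize
\setlength{\arraycolsep}{3pt}
$\begin{array}{c|c|l|l|l}
\fg&P&e&r_1\mid r_2\mid\cdots&\text{zeros}\\\hline
G_2&&A_1&1\mid0\mid1&\\
&&\tilde A_1&3\mid0&\\\hline
F_4&&B_3&\text{even}\mid6&\\
&&C_3,\ C_3(a_1)&\text{odd}\mid0&\\
&&\tilde A_2+A_1&\text{odd}\mid0,4\mid1&\\
&&A_2+\tilde A_1&1,3\mid0,2,4\mid1\mid2&1\\\hline
E_6&P_2&A_5&\text{odd}\mid0&\\
&P_3,P_5&A_4+A_1&\text{odd}\mid4&\\
&P_4&2A_2+A_1&1^2,3^2,5\mid0,2,4\mid1&1\\\hline
E_7&P_1&D_6,\ D_6(a_1),\ D_6(a_2)&\text{odd}\mid0&\\
&P_2&A_6&\text{even}\mid6&\\
&P_3&A_5+A_1&\text{odd}\mid0,4,8\mid1&\\
&P_4&A_3+A_2+A_1&0,2^2,4^2,6\mid2^2,4,6\mid2,4\mid2&\frac12,\frac23,\frac32\\
&P_5&A_4+A_2&0,2,4^2,6,8\mid2,4,6\mid4&\frac32\\
&P_6&D_5+A_1&3,5,9,11\mid0,8&\\
&P_6&D_5(a_1)+A_1&\text{even}\mid2,6&\\\hline
E_8&P_1&D_7&3,9,11,15,21\mid0,12&\\
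&P_1&D_7(a_1)&4,6,8,10,14,16\mid2,10&\\
&P_1&D_7(a_2)&\text{odd}\mid4,8&\\
&P_2&A_7&3,5,7,9,11,15\mid0,4,8,12\mid7&\\
&P_3&A_6+A_1&1,3,5,7,9,11\mid0,4,6,8,12\mid5,7\mid6&1,\frac76,2\\
&P_4&A_4+A_2+A_1&1,3^2,5^2,7\mid0,2,4^2,6,8\mid1,3,5,7&\frac3{10},\frac34,\frac56,\\
&&&\qquad\mid2,4,6\mid1,3\mid4&1,\frac76,2\\
&P_5&A_4+A_3&1,3^2,5^2,7,9\mid0,2,4^2,6,8\mid1,3,5,7\mid2,6\mid3&\frac56,1,\frac76,2\\
&P_6&D_5+A_2&2,4,6,8,10,12\mid2,6,8,10\mid4,10\mid2&\frac12,\frac52\\
&P_6&D_5(a_1)+A_2&1,3^2,5^2,7^2,9\mid0,2,4^2,6,8\mid1,5,7\mid2&1,\frac76,2\\
&P_7&E_6+A_1&1,7,9,15,17\mid0,8,16\mid1&\\
&P_7&E_6(a_1)+A_1&\text{odd}\mid4,8,12\mid1&\\
&P_7&E_6(a_3)+A_1&1,3^2,5^3,7^2,9\mid0,4^2,6,8\mid1&2\\
&P_8&E_7,\ E_7(a_1),\dots,E_7(a_5)&\text{odd}\mid0&
\end{array}$
\end{table}

There are twenty-five non-integral zeros. All are simple zeros of $p$, except that $s=1$ is a double zero for $P_4$ and for $P_5$ in $E_8$.

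We record $\lambda$ by its values on the simple roots, in Bourbaki's order. On the nodes of $\fm$ these values are half the weighted diagram of $e$. In the cases needed below they all equal $1$, except for a $0$ at node $4$ for $D_5(a_1)$ and $D_7(a_1)$, and at nodes $2,3,5$ for $E_6(a_3)$. At the remaining node the value is $s-\ell/2$, where $\ell$ is the largest entry of $r_1$.

To reach the dominant conjugate of $\lambda$, one repeatedly replaces a negative value $a$ by $-a$ and adds $a$ to its neighbors. In Example \ref{ex:E6}, for instance, reflecting at node $4$ and then at nodes $2,3,5$ gives
\[
(1,1,1,-\tfrac32,1,1)\ \to\ (1,-\tfrac12,-\tfrac12,\tfrac32,-\tfrac12,1)\ \to\ \tfrac12(1,1,1,0,1,1).
\]
We abbreviate the result to $\frac12(111011)$.

\subsection{Six points without a jump}

By (\ref{eq:K}), $K(e)$ is $\{\frac12\}$ or empty at the following five points: $s=1$ in $F_4$; $s=\frac32$ for $A_4+A_2$ in $E_7$; $s=2$ for $A_6+A_1$ in $E_8$; and $s=\frac12,\frac52$ for $D_5+A_2$ in $E_8$. So (\ref{eq:nec}) fails at all of them.

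The sixth point is $s=1$ for $D_5(a_1)+A_2$ in $E_8$, where $K(e)=\{\frac12,\frac12\}$. The dominant conjugate of $\lambda$ is $\frac12(10010011)$. This is also the dominant conjugate of the vector $(3,3,2,2,1,1,0,1)$ in Bourbaki's orthonormal basis $\varepsilon_1,\dots,\varepsilon_8$. That vector equals $h'/2+\varepsilon_8$, where $h'$ is the neutral element of a nilpotent $x\in\mathfrak{so}_{14}$ of Jordan type $(7,7)$.

The positive eigenvalues of $\ad\varepsilon_8$ are $1$, on the vector representation of $\mathfrak{so}_{14}$, and $\frac12$, on a half-spin representation. Under the triple of $x$ these representations are $V_6\oplus V_6$ and $(V_0\oplus V_6)^{\otimes2}$. So the only positive eigenvalue on $\fg/[x,\fg]$ is $\frac12$, with multiplicity two. Since $1$ does not occur, the orbit of $x$ is dense in $\fg_1$. Since $K(x)=K(e)$, there is no jump in the strip.

\subsection{Nineteen points with a jump}

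The remaining points are those of Table \ref{tab:exc}. For each of them, Table \ref{tab:jump} gives $K(e)$, the dominant conjugate of $\lambda$, and a second element $x\in\fg_1$.

An entry $(e',s')$ in the column for $x$ means that $h'/2+s'\varpi'$, formed from the row $e'$ of Table \ref{tab:strings}, has the same dominant conjugate as $\lambda$. A conjugate $x$ of $e'$ then lies in $\fg_1$, and $K(x)$ is given by (\ref{eq:K}) for $(e',s')$. An entry consisting only of an orbit means that the dominant conjugate of $2\lambda$ is the weighted Dynkin diagram of that orbit. In that case all eigenvalues on $\fg/[x,\fg]$ are at most $0$, and $K(x)$ is empty.

\begin{table}[htp]
\caption{The jumps.}\label{tab:jump}
\small
$\begin{array}{c|l|c|c|l|l|c}
\fg&e&s&K(e)&\text{dominant }\lambda&x&K(x)\\\hline
E_6&2A_2+A_1&1&\frac12,\frac12&\frac12(111011)&A_4+A_1&\emptyset\\\hline
E_7&A_3+A_2+A_1&\frac12&\frac12,\frac12&\frac12(1001010)&A_4+A_1&\emptyset\\
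&&\frac23&\frac13,\frac13,\frac23&\frac13(1110111)&(A_4+A_2,\frac13)&\frac13\\
&&\frac32&\frac12,\frac12&\frac12(1110112)&(D_5+A_1,1)&\emptyset\\\hline
E_8&A_6+A_1&1&\frac12,\frac12&\frac12(10010102)&E_6(a_1)+A_1&\emptyset\\
&&\frac76&\frac13,\frac23&\frac13(11101112)&(A_7,\frac56)&\emptyset\\\cline{2-7}
&A_4+A_2+A_1&\frac3{10}&\frac15,\frac25,\frac35&\frac15(11101111)&(A_4+A_3,\frac1{10})&\frac15\\
&&\frac34&\frac14,\frac12,\frac34&\frac14(11110112)&(A_6+A_1,\frac14)&\frac12\\
&&\frac56&\frac13,\frac13,\frac23&\frac13(11101012)&(D_5+A_2,\frac13)&\frac13\\
&&1&\frac12,\frac12&\frac12(10010102)&E_6(a_1)+A_1&\emptyset\\
&&\frac76&\frac13,\frac13,\frac23&\frac13(11101113)&(D_5+A_2,\frac43)&\frac13\\
&&2&\frac12,\frac12&\frac12(11101122)&(E_6+A_1,3)&\emptyset\\\cline{2-7}
&A_4+A_3&\frac56&\frac13,\frac13,\frac23&\frac13(11101011)&(A_6+A_1,\frac16)&\frac13\\
&&1&\frac12,\frac12&\frac12(10010101)&D_7(a_2)&\emptyset\\
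&&\frac76&\frac13,\frac13,\frac23&\frac13(11101111)&(A_7,\frac16)&\frac13\\
&&2&\frac12,\frac12&\frac12(11101111)&(D_7,1)&\emptyset\\\cline{2-7}
&D_5(a_1)+A_2&\frac76&\frac13,\frac13,\frac23&\frac13(11101012)&(D_5+A_2,\frac13)&\frac13\\
&&2&\frac12,\frac12&\frac12(11101011)&(D_7(a_1),\frac32)&\emptyset\\\cline{2-7}
&E_6(a_3)+A_1&2&\frac12,\frac12&\frac12(10010102)&E_6(a_1)+A_1&\emptyset
\end{array}$
\end{table}

In every row, exactly one couple $\{\rho,1-\rho\}$ satisfies (\ref{eq:nec}), and $K(x)$ is obtained from $K(e)$ by deleting it. So the jumps in the strip are at $\rho$ and $1-\rho$ and nowhere else. This $\rho$ is the number listed in Table \ref{tab:exc}.

\subsection{Proof of Theorem \ref{thm:B}}

Theorem \ref{thm:A} and the computations above show that the zeros of $\hE$ are exactly the points $\pm s_0$ with $s_0$ exceptional. To see that they are simple, we apply Proposition \ref{prop:nonvan}(b) at $s_0$ with $u_0=\varpi$. The set $Z$ is not dense, because there is a jump at a critical zero. We must check that its codimension at $e$ is one.

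If $s_0$ is a simple zero of $p$, then $\dim X=1$, and $Z$ contains the orbit $L\cdot e$ of codimension one.

Otherwise $s_0=1$, and $P$ is $P_4$ or $P_5$ in $E_8$. All eigenvalues of $\ad\lambda$ lie in $\frac12\ZZ$, so only $\rho=\frac12$ enters the definition of $Z$. For $x\in\fg_1$, let $\operatorname{Pf}(x)$ be the Pfaffian of the alternating form $\langle x,[a,b]\rangle$ on $\fg_{-1/2}$. By Table \ref{tab:jump}, this form is non-degenerate for some $x$ and has corank two for $x=e$. The corank is even and upper semi-continuous. So near $e$ the set $Z$ coincides with the hypersurface $\operatorname{Pf}=0$.

This gives the formula for $\ord_sE^P$. The last assertion of the theorem follows because $D/p$ has neither zeros nor poles in $\re s>0$. \qed

\subsection{Proof of Corollary \ref{cor:C}}

If $\hE(\mu)=0$, then $X\neq0$ by Theorem \ref{thm:A}. By (\ref{eq:coker}), we then have $\beta_i(\mu)=\pm(1+\ell_i/2)$ for some $i$. Hence every component of the divisor of $\hE$ is a hyperplane $\beta_{\fm'}(\mu)=s$, where $\fm'$ is the sum of $\fm$ and the weight spaces of $\fc$ with weights proportional to $\beta_i$.

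Consider any hyperplane $\beta_{\fm'}(\mu)=s$. The weights of $\fc$ on $\fg/\fm'$ are non-constant on it. So for $\mu$ in this hyperplane and outside a countable union of proper affine subspaces of it, the spaces $\fg_0$, $\fg_1$, $\fg_\rho$ and $\fg_{\rho-1}$ lie in $\fm'$ for all critical zeros $\rho$. The criterion of Theorem \ref{thm:A} and the hypotheses of Proposition \ref{prop:nonvan}(b) involve only these spaces. At such $\mu$ they are therefore the same as for the maximal Levi subalgebra $\fm$ of $\fm'$ at the parameter $s$. By the proof of Theorem \ref{thm:B}, $\hE$ vanishes along the hyperplane exactly when $s$ or $-s$ is exceptional, and then to order one. \qed

\begin{thebibliography}{99}

\bibitem{AF} D. Anderson and W. Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge University Press, 2024.

\bibitem{Arm} J. V. Armitage, \emph{Zeta functions with a zero at $s=\frac12$}, Invent. Math. \textbf{15} (1972), 199--205.

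\bibitem{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024), 187--234.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{DLP} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. \textbf{1} (1988), 15--34.

\bibitem{DHO} M. De Martino, V. Heiermann and E. Opdam, \emph{On the unramified spherical automorphic spectrum}, arXiv:1512.08566.

\bibitem{Hal} H. Halawi, \emph{Poles of degenerate Eisenstein series and Siegel--Weil identities for exceptional split groups}, arXiv:2205.06288.

\bibitem{HS} H. Halawi and A. Segal, \emph{Poles, residues and Siegel--Weil identities of degenerate Eisenstein series on split exceptional groups of type $E_n$}, arXiv:2312.01686.

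\bibitem{HM} M. Hanzer and G. Mui\'c, \emph{On the images and poles of degenerate Eisenstein series for $GL_n(\mathbb A_{\mathbb Q})$ and $GL_n(\mathbb R)$}, arXiv:1302.0513.

\bibitem{H1} D. G. Hegde, \emph{Poles of unramified degenerate Eisenstein series}, arXiv:2401.13093.

\bibitem{H2} D. G. Hegde, \emph{Rethinking the work of Langlands on Eisenstein series}, arXiv:2605.22475.

\bibitem{H3} D. G. Hegde, \emph{A simple construction of the automorphic residual spectrum}, arXiv:2608.19129.

\bibitem{KSV} M. Kapranov, O. Schiffmann and E. Vasserot, \emph{The spherical Hall algebra of $\operatorname{Spec}(\ZZ)$}, arXiv:1202.4073.

\bibitem{KO} D. Kazhdan and A. Okounkov, \emph{On the unramified Eisenstein spectrum}, arXiv:2203.03486.

\bibitem{Lan} R. P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.

\bibitem{MW89} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

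\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
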